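\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\Dloc}{\mathcal{D}^{\mathrm{loc}}}

\title{Risk bounds for stable compression and local entropies via counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Zhivotovskiy's theorem on stable sample compression schemes, in the optimal form due to Bousquet, Hanneke, Moran and Zhivotovskiy. One double count over all subsets of the sample shows that a stable scheme of size $k$, run on $n$ examples, has risk at least $\varepsilon$ with probability at most $2^k(1-\varepsilon/2)^n$. The proof needs no moment estimates, no symmetrization and no partition of the sample into blocks. We also prove the other two theorems of Zhivotovskiy's paper, which bound the excess risk of empirical risk minimization over a net by local entropies, using a single union bound.
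\end{abstract}

\section{Introduction}
A risk bound usually consists of a deviation inequality for one predictor and a count of the predictors that the algorithm might return. The count may be expressed through the VC dimension \cite{VC74}, metric entropy \cite{LeCam73,Birge83,BLL09} or the size of a compression set \cite{LW86,FW95}. A crude count costs a logarithmic factor, and removing that factor tends to be the hard part of the analysis.

Zhivotovskiy \cite{Zh17} studied this question for two complexity measures. Our main subject is his theorem on the first of them, the size $k$ of a \emph{stable sample compression scheme} \cite[Section 6]{Zh17}. It bounds the expected risk by $\frac{k}{n+1}$ and gives three bounds holding with probability at least $1-\delta$, of orders
\begin{equation}
\label{three}
\frac{k\log(\frac1\delta)}{n},\qquad \frac{k\log k+\log(\frac1\delta)}{n},\qquad \frac{k+\log(\frac1\delta)}{n}.
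\end{equation}
The first is for all stable schemes. The second is for a majority vote of three runs, under an assumption on the VC dimension. The third is for a subclass of stable schemes, called homogeneous. The proof combines the method of moments, an analysis of voting and an encoding argument.

Bousquet, Hanneke, Moran and Zhivotovskiy \cite{BHMZ20} later obtained the third rate, which is optimal, for every stable scheme. Theirs is the simplest earlier proof that we know. It constructs a small family of subsamples, \emph{one} of which must reproduce the output of the scheme, and takes a union bound over that family. We observe that no family has to be constructed. By stability, a $2^{-k}$ fraction of \emph{all} subsamples reproduce the output, and a first moment computation over all subsamples then reduces to the binomial formula.

The second complexity measure is the distribution dependent \emph{local entropy}, the subject of the two remaining theorems of that paper \cite[Sections 3 and 4]{Zh17}. We prove these as well. Both arguments are self-contained.

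\subsection*{Main contributions}
\begin{itemize}
\item A proof of the optimal tail bound for stable schemes in one paragraph (Section \ref{sec:comp}). It implies all three bounds in \eqref{three}, holds for every $n$, and has better constants than the bound of \cite{BHMZ20}.
\item A common proof of the two local entropy theorems that uses no uniform bound on a shifted empirical process and no peeling (Section \ref{sec:net}).
\end{itemize}
The rates are known, and our contribution is the proofs. Section \ref{sec:appl} compares them with earlier ones and says which ideas are borrowed.

\section{Notation}
The sample $S=((X_i,Y_i))_{i=1}^n$ consists of independent copies of a pair $(X,Y)$ with law $P$. For $I\subseteq[n]=\{1,\ldots,n\}$, let $S_I$ be the subsample with indices in $I$. Repeated examples count as separate entries. Given a loss $\ell$ with values in $[0,1]$ and a predictor $f$, put $\ell_f(x,y)=\ell(f(x),y)$. The risk of $f$ is $R(f)=P\ell_f$ and its empirical risk is $R_n(f)=P_n\ell_f$, where $P_n$ is the empirical mean. We denote by $f^*$ a risk minimizer in the class $\F$. In the \emph{realizable case} the labels are $\pm1$, $Y=f^*(X)$, and $R(f)=P(f(X)\ne Y)$.

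As in \cite{Zh17}, $\log x=\ln\max(x,e)$, and $\lesssim$ hides an absolute constant. Throughout, $\delta\in(0,1)$, and all maps are assumed measurable.

\section{Stability and counting subsamples}
\label{sec:comp}
This section concerns the realizable case.

\begin{definition}[Stable compression scheme \cite{FW95,Zh17}]
A \emph{sample compression scheme of size} $k\ge1$ is a pair of maps $(\kappa,\rho)$ such that, for every sample $S$ labelled by a member of $\F$, $\kappa(S)$ is a subsample with at most $k$ entries and $\rho(\kappa(S))$ is a classifier that is correct on all of $S$. The scheme is \emph{stable} if deleting from $S$ an entry outside $\kappa(S)$ never changes $\kappa(S)$.
\end{definition}

Write $f_I=\rho(\kappa(S_I))$ and $\hat f=f_{[n]}$. If the scheme is undefined on the empty sample, let $f_\emptyset$ be any fixed classifier. Let $C\subseteq[n]$ index the entries of $\kappa(S)$, so that $|C|\le k$. Deleting entries one at a time, we see that for a stable scheme
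\begin{equation}
\label{stab}
f_I=\hat f\qquad\text{whenever } C\subseteq I\subseteq[n].
\end{equation}

\begin{theorem}
\label{thm:comp}
For a stable compression scheme of size $k$, every $n\ge1$ and every $\varepsilon\in[0,1]$,
\[
\Prob\big(R(\hat f)\ge\varepsilon\big)\le 2^k\Big(1-\frac\varepsilon2\Big)^n
\qquad\text{and}\qquad
\E R(\hat f)\le\frac{k}{n+1}.
\]
\end{theorem}

\begin{proof}
Call $I\subseteq[n]$ \emph{bad} if $R(f_I)\ge\varepsilon$ and yet $f_I$ is correct on every example outside $I$. Those examples are independent of $f_I$, so a fixed $I$ is bad with probability at most $(1-\varepsilon)^{n-|I|}$. If $R(\hat f)\ge\varepsilon$, then by \eqref{stab} every superset of $C$ is bad, and there are at least $2^{n-k}$ of them. Hence
\[
2^{n-k}\,\Prob\big(R(\hat f)\ge\varepsilon\big)\le\E\,\#\{\text{bad sets}\}\le\sum_{I\subseteq[n]}(1-\varepsilon)^{n-|I|}=(2-\varepsilon)^n,
\]
which is the first claim.

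The second is the classical leave-one-out bound \cite{VC74,HLW94}. Draw $n+1$ examples. Each of the $n+1$ events $\{f_{[n+1]\setminus\{i\}}(X_i)\ne Y_i\}$ has probability $\E R(\hat f)$. By \eqref{stab}, the $i$th event can occur only if $i$ belongs to the compression set of the $n+1$ examples, so at most $k$ of them occur. Thus $(n+1)\E R(\hat f)\le k$.
\end{proof}

Since $(1-\varepsilon/2)^n\le e^{-n\varepsilon/2}$, with probability at least $1-\delta$ we have
\begin{equation}
\label{pac}
R(\hat f)\le\frac{2}{n}\Big(k\ln2+\ln\frac1\delta\Big).
\end{equation}
This is the third bound in \eqref{three}, without the homogeneity assumption. It implies the first, because $k+\log(\frac1\delta)\le2k\log(\frac1\delta)$.

The second bound concerns the majority vote $\hat g$ of the outputs $\hat f_1,\hat f_2,\hat f_3$ of the scheme on the first $n$, $2n$ and $3n$ examples. The vote errs only where at least two voters do. Applying \eqref{pac} to each voter with $\delta/3$ gives, with probability at least $1-\delta$,
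\[
R(\hat g)\le\frac{R(\hat f_1)+R(\hat f_2)+R(\hat f_3)}{2}\le\frac3n\Big(k\ln2+\ln\frac3\delta\Big),
\]
with no assumption on the VC dimension. This proves every assertion of the compression theorem of \cite{Zh17}.

\section{Local entropies and ERM over the net}
\label{sec:net}
We now allow any distribution and any loss with values in $[0,1]$. Let $\G=\{\ell_f:f\in\F\}$ be the loss class, $\|\cdot\|$ the $L_1(P)$ norm, and $\Delta(f)=R(f)-R(f^*)$ the excess risk.

\begin{definition}[$L_1$-Bernstein condition \cite{Zh17}]
The condition holds with parameters $\beta\in[0,1]$ and $B\ge1$ if $\|\ell_f-\ell_{f^*}\|\le B\Delta(f)^\beta$ for all $f\in\F$.
\end{definition}

A \emph{ball} is a set $\Ball(g,r)=\{h\in\G:\|h-g\|\le r\}$ with centre $g\in\G$, and $\mathcal N(\cdot,r)$ denotes the proper covering number at scale $r$. The local entropy of \cite{Zh17} is
\[
\Dloc(r,\beta,B)=\sup_{u\ge r}\,\sup_{g\in\G}\,\log\mathcal N\big(\Ball(g,2Bu^\beta),u\big).
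\]
It is nonincreasing in $r$. The two fixed points considered there are
\begin{align*}
\gamma&=\inf\Big\{\varepsilon>0:\tfrac Bn\,\Dloc\big(\varepsilon^{\frac1{2-\beta}},\beta,B\big)\le\varepsilon\Big\},\\
\gamma^*&=\inf\Big\{\varepsilon>0:\tfrac Bn\,\Dloc\big(B\varepsilon^{\frac\beta{2-\beta}},1,1\big)\le\varepsilon\Big\}.
\end{align*}
Let $f_1,\ldots,f_N\in\F$ be functions whose losses form an $\eta$-cover of $\G$ of minimal cardinality, and let $\hat f_\eta$ be any minimizer of $R_n$ among them.

\begin{theorem}
\label{thm:net}
Assume the $L_1$-Bernstein condition. Let $\varepsilon>0$ and $a=\varepsilon^{\frac1{2-\beta}}$, and suppose that either
\begin{enumerate}
\item[(i)] $\varepsilon\ge\gamma+\frac Bn\log(\frac1\delta)$ and $\eta=a$, or
\item[(ii)] $\varepsilon\ge\gamma^*+\frac Bn\log(\frac1\delta)$ and $\eta=Ba^\beta$.
\end{enumerate}
Then, with probability at least $1-\delta$,
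\[
\Delta(\hat f_\eta)\le\max\Big\{2\min_{j\le N}\Delta(f_j),\ 2^{11}a\Big\}.
\]
\end{theorem}

\begin{proof}
Since $\Delta\le1$, we may assume $a\le1$. Order the net so that $\Delta_j=\Delta(f_j)$ is nondecreasing. Fix $j$ with $\Delta_j>\max\{2\Delta_1,2^{11}a\}$; in particular $j\ge2$. As $\sum_{j\ge2}j^{-2}<1$, it suffices to prove
\begin{equation}
\label{goal}
\Prob\big(R_n(f_j)\le R_n(f_1)\big)\le\delta/j^2.
\end{equation}
Put $t=\Delta_j/a>2^{11}$ and $s=Ba^\beta\ge\eta$. Let $D=\Dloc(\eta,\beta,B)$ in case (i) and $D=\Dloc(\eta,1,1)$ in case (ii). The number $\varepsilon$ exceeds the relevant fixed point, so monotonicity of the entropy and the choice of $\varepsilon$ give $n\varepsilon/B\ge\max\{D,\log(\frac1\delta)\}$.

\emph{Step 1: the rank $j$ is small.} By the definition of $D$, a ball of radius $2s$ is covered by at most $e^D$ balls of radius $\eta$. Also, for $u\ge s$, a ball of radius $2u$ is covered by at most $e^D$ balls of radius $u$. (In case (i), use $u\le Bu^\beta$ if $u\le1$; if $u>1$, one ball suffices.) By induction on $m\ge1$, a ball of radius $2^ms$ is covered by at most $e^{mD}$ balls of radius $\eta$.

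For $i\le j$ we have $\|\ell_{f_i}-\ell_{f^*}\|\le B(ta)^\beta\le ts$. So the first $j$ balls of the net lie inside $\Ball(\ell_{f^*},2ts)$, and replacing them by any $\eta$-cover of that ball leaves an $\eta$-cover of $\G$. Minimality of the net and $t>2^{11}$ give
\[
j\le e^{D\lceil\log_2(2t)\rceil}\le e^{tD/128}.
\]

\emph{Step 2: $f_j$ rarely beats $f_1$.} The function $h=\ell_{f_j}-\ell_{f_1}$ satisfies $|h|\le1$, $Ph\ge\Delta_j/2$ and $Ph^2\le\|h\|\le2B\Delta_j^\beta$. Take $\lambda=\Delta_j^{1-\beta}/(8B)\le1$. By Markov's inequality and the bound $e^{-x}\le1-x+x^2$ for $|x|\le1$,
\[
\Prob(P_nh\le0)\le\big(Pe^{-\lambda h}\big)^n\le e^{-n(\lambda Ph-\lambda^2Ph^2)}\le\exp\Big(-\frac{n\Delta_j^{2-\beta}}{32B}\Big).
\]
Since $\Delta_j^{2-\beta}\ge t\varepsilon$, the right-hand side is at most $e^{-t(D+\log(1/\delta))/64}\le\delta e^{-tD/64}$. By Step 1 this is at most $\delta/j^2$, which proves \eqref{goal}.
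\end{proof}

\begin{corollary}[The theorems of {\cite[Sections 3 and 4]{Zh17}}]
\label{cor:net}
In case (i), $\Delta(\hat f_\eta)\le2^{11}\varepsilon^{\frac1{2-\beta}}$ with probability at least $1-\delta$. In case (ii), suppose that $\beta>0$ and that, for some $c>0$, a member $f$ of the net satisfies
\[
cB\Delta(f)^\beta\le\|\ell_f-\ell_{f^*}\|\le\eta.
\]
Then $\Delta(\hat f_\eta)\le\max\{2c^{-1/\beta},2^{11}\}\,\varepsilon^{\frac1{2-\beta}}$ with probability at least $1-\delta$.
\end{corollary}

\begin{proof}
In case (i), some $\ell_{f_j}$ is within $\eta=a$ of $\ell_{f^*}$, so $\Delta(f_j)\le a$. In case (ii), $cB\Delta(f)^\beta\le Ba^\beta$ gives $\Delta(f)\le c^{-1/\beta}a$. Apply Theorem \ref{thm:net}.
\end{proof}

\begin{remark}
In \cite{Zh17} the scale $\eta$ is specified up to a constant, which the proofs there take sufficiently large. This corresponds to our freedom to increase $\varepsilon$. The restriction $\beta>0$ and the factor $c^{-1/\beta}$ in case (ii) are implicit there, in the step that takes a $\beta$th root, and both are needed. If $\beta=0$, then $\eta\ge1$ and any single function is a minimal net. If $\F=\{f^*,f\}$ and both inequalities in the hypothesis are equalities, then $\{f\}$ is a minimal net with excess risk exactly $c^{-1/\beta}a$.
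\end{remark}

\section{Comparisons and applications}
\label{sec:appl}

\subsubsection*{Earlier proofs for stable schemes}
The estimate $(1-\varepsilon)^{n-|I|}$ for one fixed subsample goes back to Littlestone and Warmuth \cite{LW86,FW95}. Bousquet et al.\ \cite{BHMZ20} combine it with \eqref{stab}, as we do. Their union bound needs a family of index sets with three properties: it is small, each member omits many indices, and any $k$ indices lie in some member. They cut $[n]$ into $2k$ nearly equal blocks and take all unions of $k$ blocks. After estimating $\binom{2k}{k}$ and the rounding of the block sizes, they obtain
\[
R(\hat f)\le\frac{2}{n-2k}\Big(k\ln4+\ln\frac1\delta\Big)\qquad\text{for } n>2k.
\]
The proof of Theorem \ref{thm:comp} drops the family, the verification of its properties and both estimates. It uses only the binomial formula in their place.

Our way of counting is in the spirit of the random sampling method of Clarkson and Shor \cite{CS89} and the exponential decay lemma of Chazelle and Friedman \cite{CF90}. The underlying idea comes from that literature: an object defined by $k$ points keeps all of them, under a random halving, with probability $2^{-k}$.

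Numerically finer bounds are known in scenario optimization; see Campi and Garatti \cite{CG23}, and Paccagnan and Tirlea \cite{PT26} and Calafiore \cite{Cal26} for their sharpness. Calafiore also uses a double counting identity for the deletion of one observation. The closest result to ours is that of Berger \cite{Ber25}, who bounds the tail probability by $\binom nk\binom mk^{-1}(1-\varepsilon)^{n-m}$ for every $k\le m\le n$. His proof enlarges the sample space to make the compression set unique, computes its distribution by permutation invariance, and takes a union bound over $k$-subsets. To extract a rate one must then choose $m$ and estimate the binomial coefficients. Counting only the bad sets of size $m$ in our proof gives his bound directly, since $\binom nm/\binom{n-k}{m-k}=\binom nk/\binom mk$.

\subsubsection*{Earlier proofs for nets}
Comparing the elements of a net under a local entropy condition is an idea of Le Cam \cite{LeCam73} and Birg\'e \cite{Birge83}. The iterated covering in Step 1 appears in \cite{BLL09,Zh17}, Step 2 is the usual Chernoff--Bernstein computation, and weighted union bounds are standard. The gain here is more modest and comes from how these tools are arranged. The proof in \cite{Zh17} bounds $\sup_g(Pg-(1+c)P_ng)$ separately on a central ball and on dyadic shells. It adds a third deviation bound for the best element of the net, and then repeats the argument for the second theorem. Comparing directly with that element, and weighting each competitor by its rank, leaves one deviation bound for both theorems.

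\subsubsection*{Hard margin SVM}
On separable data in $\mathbb R^d$, the hard margin SVM is a compression scheme of size $d+1$ satisfying \eqref{stab} \cite{VC74,BHMZ20}. Theorem \ref{thm:comp} uses stability only through \eqref{stab}. So the risk of the SVM is at most $\frac2n\big((d+1)\ln2+\ln\frac1\delta\big)$ with probability at least $1-\delta$. This recovers the optimal rate of \cite{BHMZ20} and implies the bound for halfspaces in \cite{Zh17}.

\subsubsection*{Noisy labels and data dependent size}
Hanneke and Kontorovich \cite{HK21} extended the block argument in two directions. Data dependent sizes require a further union bound over $k$, because the blocks depend on $k$. Noisy labels require a random permutation and concentration for sampling without replacement. Summing over all subsamples needs neither addition.

\begin{proposition}
Let $P$ be arbitrary, and let $(\kappa,\rho)$ satisfy \eqref{stab} on all samples, with no bound on $|C|$ and no requirement that $\hat f$ fit the sample. Put $\xi_i(f)=R(f)-\ell_f(X_i,Y_i)$. For each fixed $\lambda\in[-\frac12,\frac12]$, with probability at least $1-\delta$,
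\[
\lambda\sum_{i\notin C}\xi_i(\hat f)\le\lambda^2\sum_{i\notin C}\xi_i(\hat f)^2+|C|\ln2+\ln\frac1\delta.
\]
\end{proposition}

\begin{proof}
The variable $W_I=\prod_{i\notin I}(1+2\lambda\xi_i(f_I))$ is nonnegative, and conditioning on $S_I$ shows that its mean is one. By Markov's inequality and \eqref{stab}, with probability at least $1-\delta$,
\[
\frac1\delta\ge2^{-n}\sum_{I\subseteq[n]}W_I\ge2^{-n}\sum_{I\supseteq C}W_I=2^{-|C|}\prod_{i\notin C}\big(1+\lambda\xi_i(\hat f)\big).
\]
Take logarithms and use $\ln(1+x)\ge x-x^2$ for $|x|\le\frac12$.
\end{proof}

For example, if $|C|\le k$, the two choices $\lambda=\pm\min\big\{\frac12,\sqrt{(k+\log(1/\delta))/n}\big\}$, each used with $\delta/2$, give the agnostic bound $|R(\hat f)-R_n(\hat f)|\lesssim\sqrt{(k+\log(1/\delta))/n}$ of \cite{HK21}.

\begin{thebibliography}{99}
\bibitem{Ber25} \emph{G. O. Berger}. Improved compression bounds for scenario decision making. arXiv:2501.08884, 2025.
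\bibitem{Birge83} \emph{L. Birg\'e}. Approximation dans les espaces m\'etriques et th\'eorie de l'estimation. Z. Wahrscheinlichkeitstheorie verw. Gebiete, 65:181--237, 1983.
\bibitem{BHMZ20} \emph{O. Bousquet, S. Hanneke, S. Moran, N. Zhivotovskiy}. Proper learning, Helly number, and an optimal SVM bound. Conference on Learning Theory, 582--609, 2020.
\bibitem{BLL09} \emph{N. H. Bshouty, Y. Li, P. M. Long}. Using the doubling dimension to analyze the generalization of learning algorithms. Journal of Computer and System Sciences, 2009.
\bibitem{Cal26} \emph{G. C. Calafiore}. Foundations and limits of risk guarantees for scenario decisions. arXiv:2612.34351, 2026.
\bibitem{CG23} \emph{M. C. Campi, S. Garatti}. Compression, generalization and learning. Journal of Machine Learning Research, 24, 2023.
\bibitem{CF90} \emph{B. Chazelle, J. Friedman}. A deterministic view of random sampling and its use in geometry. Combinatorica, 10:229--249, 1990.
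\bibitem{CS89} \emph{K. L. Clarkson, P. W. Shor}. Applications of random sampling in computational geometry, II. Discrete and Computational Geometry, 4:387--421, 1989.
\bibitem{FW95} \emph{S. Floyd, M. Warmuth}. Sample compression, learnability, and the Vapnik--Chervonenkis dimension. Machine Learning, 21:269--304, 1995.
\bibitem{HK21} \emph{S. Hanneke, A. Kontorovich}. Stable sample compression schemes: new applications and an optimal SVM margin bound. Algorithmic Learning Theory, 697--721, 2021.
\bibitem{HLW94} \emph{D. Haussler, N. Littlestone, M. Warmuth}. Predicting $\{0,1\}$-functions on randomly drawn points. Information and Computation, 115:248--292, 1994.
\bibitem{LeCam73} \emph{L. Le Cam}. Convergence of estimates under dimensionality restrictions. Annals of Statistics, 1:38--53, 1973.
\bibitem{LW86} \emph{N. Littlestone, M. Warmuth}. Relating data compression and learnability. Manuscript, 1986.
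\bibitem{PT26} \emph{D. Paccagnan, M. Tirlea}. Preferent compression bounds are tight. arXiv:2609.36030, 2026.
\bibitem{VC74} \emph{V. Vapnik, A. Chervonenkis}. Theory of Pattern Recognition. Nauka, Moscow, 1974.
\bibitem{Zh17} \emph{N. Zhivotovskiy}. Optimal learning via local entropies and sample compression. arXiv:1706.01124, 2017.
\end{thebibliography}
\end{document}
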